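\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\fc}[2]{\mathcal P^{(#1)}_{#2}}
\newcommand{\mc}[1]{\mathcal M^{(#1)}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Card}{Card}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Int}{int}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{On the minimal $k$-Abelian complexity of words\\
with rationally independent frequencies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
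\maketitle

\begin{abstract}
Karhum\"aki, Saarela and Zamboni proved that the $k$-Abelian complexity of an
aperiodic word is at least $\min\{n,2k-1\}+1$, and that Sturmian words are the
only aperiodic words attaining this bound at every length. We find the optimal
bounds for words whose letter frequencies span a space of dimension $d\ge2$
over $\Q$. At every length $n$ the $k$-Abelian complexity is at least
$(d-1)\min\{n,2k-1\}+1$, and on average over $n$ it is at least
$(2^{d-1}-1)(2k-1)+1$. Both bounds are best possible for all values of the
parameters. For $k=1$ the second bound answers a question of Andrieu and
Vivion. We also show that a $d$-ary word with rationally independent letter
frequencies has Abelian complexity eventually at most $2^{d-1}$ if and only if
its Rauzy set is a convex lattice tile. The main tool is the Brunn--Minkowski
inequality, applied along random chains of subgraphs of the Rauzy graph.
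\end{abstract}

\section{Introduction}

The complexity of an infinite word can be measured by counting its factors up
to an equivalence relation. For $k\in\Z^+\cup\{+\infty\}$, two finite words are
\emph{$k$-Abelian equivalent} if every non-empty word of length at most $k$
occurs equally often in both. The \emph{$k$-Abelian complexity}
$\fc k\omega(n)$ of an infinite word $\omega$ is the number of classes among
its factors of length $n$. It is the Abelian complexity when $k=1$ and the
factor complexity when $k=+\infty$. Unifying theorems of Morse and Hedlund
\cite{MH} and of Coven and Hedlund \cite{CH}, Karhum\"aki, Saarela and Zamboni
\cite{KSZ} (see also \cite{KSZ2}) showed that every aperiodic word satisfies
\begin{equation}\label{eq:ksz}
\fc k\omega(n)\ge\min\{n,2k-1\}+1,
\end{equation}
with equality for all $n$ exactly when the word is Sturmian.

On larger alphabets aperiodicity is a weak condition, and it is natural to
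replace it by rational independence of the letter frequencies. For such a word
on $d$ letters, Tijdeman \cite{Ti} proved that the factor complexity is at
least $(d-1)n+1$. Andrieu and Vivion \cite{AV26} recently showed that the
Abelian complexity is at least $d$, and that for $d\ge3$ it is not eventually
equal to $d$. For $d=3$ this settled a conjecture of Rauzy from 1983; for
$d\ge4$ their proof builds on \cite{CR}. The hypothesis on the frequencies
cannot be dropped \cite{RSZ}. Hypercubic billiard words have Abelian complexity
eventually equal to $2^{d-1}$ \cite{AV23}, and Question~1 of \cite{AV26} asks
whether $2^{d-1}$ is the least possible maximum $\kappa(d)$ of the Abelian
complexity. The lower bound obtained there is $\kappa(d)\ge d+1$ for $d\ge3$.
Question~2 of \cite{AV26} asks for a geometric or dynamical description of the
words of minimal Abelian complexity.

Suppose that the letter frequencies of $\omega$ span a $\Q$-vector space of
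dimension $d\ge2$. We first prove that
\begin{equation}\label{eq:point}
\fc k\omega(n)\ge(d-1)\min\{n,2k-1\}+1
\end{equation}
for all $k$ and $n$. The argument is short, and it also yields \eqref{eq:ksz}
for every aperiodic word. Although \eqref{eq:point} is attained for each choice
of $d$, $k$ and $n$, much more is true on average. Our main result is that, for
every finite $k$,
\begin{equation}\label{eq:mean}
\liminf_{N\to\infty}\frac1N\sum_{n=1}^N\fc k\omega(n)\ \ge\ (2^{d-1}-1)(2k-1)+1,
\end{equation}
and that this constant is best possible for all $d$ and $k$. Taking $k=1$ gives
$\kappa(d)=2^{d-1}$. Comparing \eqref{eq:point} with \eqref{eq:mean} gives the
analogue of Rauzy's conjecture for every finite $k$ and every $d\ge3$.

Finally we describe the extremal words for $k=1$. For a word on $d$ letters with
rationally independent frequencies, the following are equivalent:
\begin{itemize}
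\item its Abelian complexity is eventually at most $2^{d-1}$;
\item its Abelian complexity is eventually equal to $2^{d-1}$;
\item its Rauzy set is a convex body which tiles under the natural lattice.
\end{itemize}
For $d=2$ the tile is an interval and one recovers the Sturmian words.

In \S\ref{sec:prelim} we fix notation and describe the words which show that the
bounds are sharp. Inequality \eqref{eq:point} is proved in \S\ref{sec:point}
and inequality \eqref{eq:mean} in \S\ref{sec:mean}. The extremal words are
treated in \S\ref{sec:ext}.

\section{$k$-Abelian equivalence \& letter frequencies}\label{sec:prelim}

\subsection{Definitions and notation}

Let $A$ be a finite alphabet and $(e_a)_{a\in A}$ the standard basis of $\R^A$.
The \emph{Parikh vector} of a word $w$ is $\psi(w)=\sum_a|w|_ae_a$. By
\cite[Lemma~2.3]{KSZ}, two words of length at least $k-1$ are $k$-Abelian
equivalent if and only if they have the same prefix and the same suffix of
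length $k-1$ and contain each word of length $k$ equally often. In particular,
the class of a word of length $n$ determines its Parikh vector and its prefix
and suffix of length $\min\{n,k-1\}$. Our lower bounds use only these
invariants.

The \emph{frequency} of a letter $a$ in $\omega=a_0a_1a_2\cdots\in A^\N$ is
$f_a=\lim_n|a_0\cdots a_{n-1}|_a/n$.

\begin{definition}
We say that $\omega$ has \emph{dimension} $d$ if its letter frequencies exist
and span a $\Q$-vector space of dimension $d$. If moreover $d=\Card A$, we say
that $\omega$ is \emph{totally irrational}.
\end{definition}

Throughout, $d\ge2$ and $r=d-1$. A word of dimension $d$ has letters
$b_1,\dots,b_r$ such that $1,f_{b_1},\dots,f_{b_r}$ are rationally independent.
Identifying all the other letters produces a totally irrational word on $d$
letters and does not increase $\mathcal P^{(k)}$.

\subsection{A family of examples}\label{sec:ex}

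The following words are iterated colourings of Sturmian words, as in
\cite{DMP,DP}. Fix a transcendental $\alpha\in(0,1)$ and put
\[
N_0(t)=t,\qquad N_j(t)=\lfloor\alpha N_{j-1}(t)\rfloor\quad(1\le j\le r).
\]
Let $\omega_\alpha\in\{0,\dots,r\}^\N$ have letters
$a_t=\max\{j:N_j(t+1)>N_j(t)\}$. Then $N_j(t)$ is the number of letters $\ge j$
in the prefix of length $t$. These letters have total frequency $\alpha^j$, so
$\omega_\alpha$ is totally irrational. A factor with $m$ letters $\ge j-1$ has
$\lfloor\alpha m\rfloor$ or $\lceil\alpha m\rceil$ letters $\ge j$. Hence
\begin{equation}\label{eq:ex}
\fc1{\omega_\alpha}(n)\le2^{r}\quad\text{for all }n,
\end{equation}
and a factor of length less than $1/\alpha$ has at most one non-zero letter.

\section{$k$-Abelian complexity \& linear recurrences}\label{sec:point}

In this section we prove \eqref{eq:point}. The use of polynomials in the shift
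is in the spirit of Kari and Szabados \cite{KS}. An algebraic proof of
Tijdeman's theorem, which is the case $k=+\infty$, is given in \cite{An}.

Let $T$ be the shift on $\Q^\N$, and let $\chi_b\in\Q^\N$ be the indicator
sequence of the letter $b$ in $\omega$. Call the letters $b_1,\dots,b_m$
\emph{free} if $\sum_jP_j(T)\chi_{b_j}$, with $P_j\in\Q[X]$, is a constant
sequence only when all $P_j$ are zero.

\begin{theorem}\label{thm:point}
If $\omega$ has $m$ free letters, then
$\fc k\omega(n)\ge m\min\{n,2k-1\}+1$ for all $k\in\Z^+\cup\{+\infty\}$ and
$n\ge1$.
\end{theorem}

\begin{proof}
The sequences in $\Q^\N$ whose $t$-th term depends only on the $k$-Abelian
class of $a_t\cdots a_{t+n-1}$ form a vector space of dimension
$\fc k\omega(n)$. It contains the constants. It also contains $P(T)\chi_b$ when
$P=1+X+\dots+X^{n-1}$, and when $P=X^i$ with $i$ among the first $k-1$ or the
last $k-1$ of the numbers $0,\dots,n-1$. These polynomials span a space of
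dimension $\min\{n,2k-1\}$, and freeness gives the bound.
\end{proof}

\begin{corollary}\label{cor:point}
Every aperiodic word satisfies \eqref{eq:ksz}, and every word of dimension $d$
satisfies \eqref{eq:point}. For all $d$, $k$ and $n$, equality holds in
\eqref{eq:point} for some word of dimension $d$.
\end{corollary}

\begin{proof}
If $P(T)\chi_b$ is constant and $P\ne0$, then each term of $\chi_b$ is determined
by the $\deg P$ preceding ones, so $\chi_b$ is ultimately periodic. Thus an
aperiodic word has a free letter.

Next let $1,f_{b_1},\dots,f_{b_r}$ be rationally independent, and suppose that
$\sum P_j(T)\chi_{b_j}$ is constant with the $P_j$ not all zero. Write
$P_j=(X-1)^iQ_j$ with some $Q_j(1)\ne0$. The sequence $\sum Q_j(T)\chi_{b_j}$ is
annihilated by $(T-1)^{i+1}$, so it is a polynomial sequence. Being bounded, it
is a rational constant. Its mean value is $\sum Q_j(1)f_{b_j}$, which is
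irrational. This contradiction shows that $b_1,\dots,b_r$ are free.

Finally let $\alpha<1/n$. Each factor of $\omega_\alpha$ of length $n$ is $0^n$ or
$0^ij0^{n-1-i}$ with $1\le j\le r$. For a given $j$, those having at least $k-1$
zeros on both sides are equivalent. So there are at most $r\min\{n,2k-1\}+1$
classes.
\end{proof}

\section{Mean $k$-Abelian complexity \& sumsets}\label{sec:mean}

Write $\mc k(\omega)$ for the left-hand side of \eqref{eq:mean}. This section is
devoted to the following result.

\begin{theorem}\label{thm:mean}
For all integers $k\ge1$ and $d\ge2$,
\[
\inf\{\mc k(\omega):\omega\text{ has dimension }d\}=(2^{d-1}-1)(2k-1)+1.
\]
\end{theorem}

\noindent We record two consequences before turning to the proof.

\begin{corollary}
Among totally irrational words on $d$ letters, the least value of
$\sup_n\fc1\omega(n)$ is $\kappa(d)=2^{d-1}$.
\end{corollary}

\begin{proof}
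Combine the case $k=1$ of Theorem~\ref{thm:mean} with \eqref{eq:ex}.
\end{proof}

\begin{corollary}
If $d\ge3$ and $k$ is finite, no word of dimension $d$ attains \eqref{eq:point}
for all large $n$.
\end{corollary}

\begin{proof}
For $d\ge3$ we have $2^{d-1}-1>d-1$.
\end{proof}

For the lower bound we may assume that $\omega$ is totally irrational and that
$\mc k(\omega)<\infty$. Put $\ell=k-1$, so that the constant in the theorem is
$2^r+\ell(2^d-2)$. We first bound $\mc k(\omega)$ by volumes of difference sets,
then compare such volumes with those of their projections, and finally choose
the directions of projection along cycles of the Rauzy graph.

\subsection{From classes to volumes}\label{sec:vol}

Let $f=(f_a)_{a\in A}$. By total irrationality, $f$ lies in no proper rational
subspace of $\R^A$. Set
\[
h(z)=\sum_az_a,\qquad H=\ker h,\qquad\Lambda=H\cap\Z^A,\qquad\pi z=z-h(z)f,
\]
and normalize the Lebesgue measure $\vol$ on the $r$-dimensional space $H$ so
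that $\Lambda$ has covolume $1$. For any letter $a$, the projection $\pi$ maps the
integer points with $h(z)=n$ bijectively onto $n\pi e_a+\Lambda$. Weyl's
equidistribution theorem therefore gives
\begin{equation}\label{eq:weyl}
\frac1N\sum_{z\in\Z^A,\ 0\le h(z)<N}F(\pi z)\longrightarrow\int_HF
\end{equation}
whenever $F$ is continuous with compact support, or is the indicator of a
bounded convex set.

\begin{lemma}\label{lem:bounded}
The vectors $\pi\psi(w)$, for $w$ a factor of $\omega$, form a bounded set.
\end{lemma}

\begin{proof}
Fix $a\in A$, and let $\beta(n)$ be the difference between the largest and the
smallest value of $|w|_a$ over factors of length $n$. All intermediate values
occur, so $\beta(n)<\fc k\omega(n)$. Extending factors of length $m$ by $n$
letters shows that $\beta(m)\le\beta(n)+\beta(m+n)$. Averaging over $n$ gives
$\beta(m)\le2\mc k(\omega)$. It remains to note that $mf_a$ lies between the two
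extreme values at length $m$.
\end{proof}

For $x\in A^\Z$ define $\gamma:\Z\to\Z^A$ by $\gamma(0)=0$ and
$\gamma(t+1)=\gamma(t)+e_{x_t}$, and put $y_t=\pi\gamma(t)$. For a factor $u$ of
$x$, let $I_u$ be the set of positions at which $u$ begins, and let $W_u$ be the
closure of $\{y_t:t\in I_u\}$.

\begin{lemma}\label{lem:generic}
There is $x\in A^\Z$, all of whose factors occur infinitely often in $\omega$,
such that for each factor $u$ of $x$ the two averages
\[
\frac1N\sum_{t\in I_u\cap[0,N)}\delta_{y_t}\qquad\text{and}\qquad
\frac1N\sum_{t\in I_u\cap[-N,0)}\delta_{y_t}
\]
converge weakly to the same measure. This measure has compact support $W_u$ and
a density $\phi_u\le1$.
\end{lemma}

\begin{proof}
The bi-infinite words all of whose factors occur infinitely often in $\omega$
form a non-empty subshift $(\Omega,T)$. Choose an ergodic measure $\mu$ on it. By
Lemma~\ref{lem:bounded}, $g(x)=-\limsup_{t\to\infty}y_t(x)$, taken coordinatewise
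in a basis of $H$, is a bounded Borel function. It satisfies
$y_t(x)=g(T^tx)-g(x)$. Let $m_u$ be the image under $g$ of the restriction of $\mu$
to the cylinder $[u]$. For almost every $x$, Birkhoff's theorem for $T$ and
$T^{-1}$ shows that both averages converge to the translate of $m_u$ by $-g(x)$.
Also, for almost every $x$, the point $g(T^tx)$ lies in the support of $m_u$ for
all $u$ and all $t\in I_u$. So the limit has support $W_u$. By \eqref{eq:weyl} it
is dominated by $\vol$.
\end{proof}

Fix such an $x$, and let $\F$ be the set of its factors of length $\ell$. The
frequency of $u\in\F$ in $x$ is $\mu_u=\int\phi_u>0$; in particular
$\vol W_u>0$. For $u,v\in\F$ put $D_{uv}=\gamma(I_v)-\gamma(I_u)$. If $t\in I_u$,
$t'\in I_v$ and $t\le t'$, the class of $x_t\cdots x_{t'+\ell-1}$ determines $u$,
$v$ and $\gamma(t')-\gamma(t)$. Hence
\[
\fc k\omega(n)\ge\sum_{u,v\in\F}\Card\{z\in D_{uv}:h(z)=n-\ell\}\qquad(n\ge\ell).
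\]
Choose a sequence of integers $N$ realizing $\mc k(\omega)$ along which, for all
$u$ and $v$, the measures $\frac1N\sum\delta_{\pi z}$, summed over $z\in D_{uv}$
with $0\le h(z)<N$, converge weakly. By \eqref{eq:weyl} the limits have densities
$\theta_{uv}\le1$, and
\begin{equation}\label{eq:count}
\mc k(\omega)\ge\sum_{u,v\in\F}\int\theta_{uv}.
\end{equation}

Fixing $t\in I_u$ and letting $t'$ vary shows that $\theta_{uv}\ge\phi_v(\cdot+y)$
almost everywhere for $y=y_t$. Passing to weak limits, this holds for each
$y\in W_u$. Fixing $t'$ instead gives $\theta_{uv}\ge\phi_u(y-\cdot)$ almost
everywhere for each $y\in W_v$. For $0<\lambda<1$, let $E_u(\lambda)\subseteq W_u$
and $E_{uv}(\lambda)$ be the sets of Lebesgue density points of
$\{\phi_u>\lambda\}$ and $\{\theta_{uv}>\lambda\}$. Null sets do not affect density
points, so
\begin{equation}\label{eq:level}
E_{uv}(\lambda)\supseteq\bigl(E_v(\lambda)-W_u\bigr)\cup\bigl(W_v-E_u(\lambda)\bigr).
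\end{equation}
Moreover $\int_0^1\vol E_u(\lambda)\,d\lambda=\mu_u$ and
$\int_0^1\vol E_{uv}(\lambda)\,d\lambda=\int\theta_{uv}$.

\subsection{A sumset inequality}

We use the following classical theorem (see \cite{HM} and \cite{Ga}).

\begin{theorem}[Brunn--Minkowski]\label{thm:bm}
Let $K,L\subset\R^s$, $s\ge1$, be non-empty bounded Borel sets. Then
$\vol(K+L)^{1/s}\ge(\vol K)^{1/s}+(\vol L)^{1/s}$. If both sets have positive
volume and equality holds, then they agree with homothetic convex bodies up to
null sets.
\end{theorem}

In particular $\vol(K+L)\ge2^s\min\{\vol K,\vol L\}$. We need a version which
remains useful when one of the sets is very thin.

\begin{definition}
For non-empty compact subsets $B,V$ of a real vector space of dimension $s$, let
$\Phi(B,V)$ be the largest $c\le2^s$ such that $\vol(U-B)\ge c\vol U$ for all
compact $U\subseteq V$. When $s=0$, the point has volume $1$ and $\Phi=1$.
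\end{definition}

This is a truncated form of Pl\"unnecke's magnification ratio. The next lemma is
proved by slicing, like Bonnesen's refinement of Theorem~\ref{thm:bm}.

\begin{lemma}\label{lem:peel}
Let $s\ge1$, let $Q$ be the quotient map by a line, and put $\Phi'=\Phi(QB,QV)$.
If $U\subseteq V$ is compact and $0\le m\le\min\{\vol U,\vol B\}$, then
\begin{equation}\label{eq:peel}
\vol(U-B)\ge2^sm+(\vol U-m)\Phi'.
\end{equation}
Consequently, if $0\le\xi\le1$ and $\xi\vol V\le\vol B$, then
\begin{equation}\label{eq:rec}
\Phi(B,V)\ge2^s\xi+(1-\xi)\Phi'.
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $U\neq\emptyset$ and that $Q$ is the projection
$\R^{s-1}\times\R\to\R^{s-1}$. For a compact set $K$ and $y\in QK$, let $F_K(y)$ be
the length of the fibre of $K$ over $y$. This function is upper semicontinuous,
and Theorem~\ref{thm:bm} in dimension one gives
\[
F_{U-B}(y-y')\ge F_U(y)+F_B(y')\qquad(y\in QU,\ y'\in QB).
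\]
Choose $t_0\in[0,\max F_U]$ with $\int(F_U-t_0)_+=m$. The sets $U_t=\{F_U\ge t\}$
are compact subsets of $QV$, and $F_{U-B}\ge t$ on $U_t-QB$. Therefore
\[
\int\min\{F_{U-B},t_0\}\ge\int_0^{t_0}\vol(U_t-QB)\,dt
\ge\Phi'\int_0^{t_0}\vol U_t\,dt=(\vol U-m)\Phi'.
\]
On the other hand, the non-empty compact sets
\[
\{(y,t):y\in QU,\ 0\le t\le F_U(y)-t_0\},\qquad
\{(-y',t):y'\in QB,\ 0\le t\le F_B(y')\}
\]
have volumes $m$ and $\vol B$, and their sum lies between height $0$ and the graph
of $F_{U-B}-t_0$. So $\int(F_{U-B}-t_0)_+\ge2^sm$. Adding the two estimates
gives \eqref{eq:peel}. Taking $m=\xi\vol U$ gives \eqref{eq:rec}.
\end{proof}

For a proper rational subspace $\Gamma$ of $\R^A$, let $\pi_\Gamma$ be the quotient
map onto $\R^A/(\Gamma+\R f)$, a space of dimension $r-\dim\Gamma$. We write
\[
\Phi_\Gamma(u,v)=\Phi(\pi_\Gamma W_u,\pi_\Gamma W_v)\qquad(u,v\in\F).
\]

\subsection{Random subgraphs of the Rauzy graph}

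In this subsection $\ell\ge1$. For a non-empty $G\subseteq\F$ and $0\le j<\ell$, let
$G_j$ be the directed graph whose vertices and edges are the factors of lengths
$j$ and $j+1$ of the words in $G$, each edge leading from its prefix to its
suffix. Thus $G$ is the edge set of $G_{\ell-1}$. We call $G$ \emph{connected} if
$G_{\ell-1}$ is connected as an undirected graph; then so is every $G_j$.

An edge $u$ with first letter $a$ has \emph{weight} $e(u)=e_a$. Unless a walk is
said to be directed, it may traverse edges backwards, and its weight is the
signed sum of the weights of its edges. For connected $G$, let
$\Gamma_j(G)\subseteq\R^A$ be the span of the weights of the closed walks in $G_j$.
Let $b_j(G)$ be the dimension of the cycle space of $G_j$, that is, the number of
edges minus the number of vertices plus one. For a subspace $\Gamma$ put
\[
\rho_j(G,\Gamma)=\dim(\Gamma+\Gamma_j(G)).
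\]
For connected sets $G\subseteq G'$ we have
\begin{gather}
\Gamma_0(G)\supseteq\Gamma_1(G)\supseteq\dots\supseteq\Gamma_{\ell-1}(G),\label{eq:nest}\\
\Card G=1+\sum_{j<\ell}(b_j(G)-1),\label{eq:card}\\
b_j(G)\ge\dim\Gamma_j(G),\qquad
b_j(G')-b_j(G)\ge\rho_j(G',\Gamma)-\rho_j(G,\Gamma).\label{eq:rank}
\end{gather}
Indeed, deleting last letters is a weight-preserving graph morphism
$G_{j+1}\to G_j$, the sum in \eqref{eq:card} telescopes, and the weight is a
linear map on the cycle space.

The set $\F$ is connected, since $x$ traces a directed walk through all edges of
$\F_{\ell-1}$. Some vertex recurs infinitely often on this walk, so
$\Gamma_{\ell-1}(\F)$ contains Parikh vectors of arbitrarily long factors, and
hence contains $f$. Thus $\Gamma_j(\F)=\R^A$ for all $j$.

\begin{lemma}\label{lem:ext}
Let $\Gamma$ be a proper rational subspace, let $G$ be connected with
$\Gamma_{\ell-1}(G)\subseteq\Gamma$, and let $v\in G$. Call a connected set $G'$ with
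$G\subsetneq G'\subseteq\F$ an \emph{extension} if
\begin{enumerate}
\item[(a)] $\Gamma_{\ell-1}(G')\not\subseteq\Gamma$, or
\item[(b)] $G'\setminus G$ is the edge set of a directed walk in $\F_{\ell-1}$ which
starts and ends at vertices of $G_{\ell-1}$.
\end{enumerate}
There is a probability distribution on extensions such that
\[
\Pr(u\in G')\le\frac{\vol\pi_\Gamma W_u}{\vol\pi_\Gamma W_v}
\qquad\text{for all }u\in\F\setminus G.
\]
\end{lemma}

\begin{proof}
Extensions exist, since $\F$ is one. Give the edges of $\F_{\ell-1}$ arbitrary costs
$c_u\ge0$, with $c_u=0$ on $G$. The cost of a set of edges is the sum of their
costs. Let $L$ be the least cost of an extension. We shall prove that
\begin{equation}\label{eq:dual}
\sum_uc_u\vol\pi_\Gamma W_u\ge L\vol\pi_\Gamma W_v.
\end{equation}
This suffices: it shows that no hyperplane strictly separates the vector of volume
ratios from the closed convex set
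$\operatorname{conv}\{\mathbf 1_{G'\setminus G}\}+\R_{\ge0}^{\F\setminus G}$.

For a vertex $p$, let $\dist(p)$ be the least cost of a path from $p$ to
$G_{\ell-1}$, ignoring directions. Extend a spanning tree of $G_{\ell-1}$ to a
spanning tree of $\F_{\ell-1}$ containing such a cheapest path for every $p$. Let
$P(p)$ be the weight of the tree path from the initial vertex of $v$ to $p$. Write
$u^-$ and $u^+$ for the initial and final vertex of an edge $u$, and call $u$
\emph{regular} if $P(u^-)+e(u)-P(u^+)\in\Gamma$. All edges of $G$ are regular. For
regular $u$ put $c_u^-=c_u$ and $c_u^+=0$. For irregular $u$ put
\[
c_u^\pm=\bigl(L/2-\dist(u^\pm)\bigr)_+.
\]
Adding to $G$ an irregular edge $u$ and the tree paths from its ends to $G_{\ell-1}$
gives an extension of type (a). Hence $\dist(u^-)+c_u+\dist(u^+)\ge L$. Together
with $|\dist(u^-)-\dist(u^+)|\le c_u$, this shows that $c_u^-+c_u^+\le c_u$ for
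every edge. Consequently the function
\[
C(y)=\sum_u\Bigl(c_u^-\,\mathbf 1_{\pi_\Gamma W_u}\bigl(y+\pi_\Gamma P(u^-)\bigr)
+c_u^+\,\mathbf 1_{\pi_\Gamma W_u}\bigl(y+\pi_\Gamma(P(u^+)-e(u))\bigr)\Bigr)
\]
has integral at most the left-hand side of \eqref{eq:dual}. It remains to show
that $C\ge L$ on $\pi_\Gamma W_v$. Since $C$ is upper semicontinuous, we need only
consider $y=\pi_\Gamma\gamma(t)$ with $t\in I_v$.

Follow the directed walk of $x$ from this occurrence of $v$ in both directions.
Each direction leads to an irregular edge; otherwise $\gamma$ would stay within
bounded distance of $\Gamma$ along a half-line, forcing $f\in\Gamma$. Let $u_1$ be
the last irregular edge before time $t$ and $u_2$ the first one after it, and let
$R$ be the walk between them. If $R$ is at the vertex $p$ at time $t'$, then
$\gamma(t')\equiv\gamma(t)+P(p)$ modulo $\Gamma$. Therefore
\[
C(y)\ge c_{u_1}^++c(R)+c_{u_2}^-,
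\]
where $c(R)$ is the cost of the edge set of $R$. Let $R_1$ be the part of $R$ up to
its first vertex in $G_{\ell-1}$, and $R_2$ the part from its last such vertex on.
Neither uses an edge of $G$, and $c(R_1)\ge\dist(u_1^+)$ and
$c(R_2)\ge\dist(u_2^-)$. If $R_1$ and $R_2$ have no common edge, then
$C(y)\ge L/2+L/2$. If they have one, follow $R_2$ through that edge and continue
along $R_1$. This gives an extension of type (b), so $C(y)\ge c(R)\ge L$.
\end{proof}

\begin{proposition}\label{prop:main}
Let $\Gamma$ be a proper rational subspace, $G$ a connected set and $v\in G$. Then
\[
\sum_{u\in\F\setminus G}\Phi_\Gamma(u,v)\ge\sum_{j<\ell}\bigl(2^{d-\rho_j(G,\Gamma)}-1\bigr).
\]
\end{proposition}

\begin{proof}
Put $i=\dim\Gamma$ and $\rho_j=\rho_j(G,\Gamma)$. We use induction on $s=r-i$. If
$s=0$, the claim reads $\Card(\F\setminus G)\ge\sum_j(d-\rho_j)$, which follows from
\eqref{eq:card} and \eqref{eq:rank} with $G'=\F$.

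Let $s\ge1$. Enlarging $G$ can only decrease the left-hand side, so we may assume
that $G$ is maximal among connected sets with the same $\rho_0,\dots,\rho_{\ell-1}$.
If $\Gamma_{\ell-1}(G)\subseteq\Gamma$, let $G'$ be the random extension given by
Lemma~\ref{lem:ext}. Otherwise let $G'=G$. For each $G'$, by \eqref{eq:nest} we can
choose an integer vector $\tau\notin\Gamma$ which lies in every $\Gamma_j(G')$ not
contained in $\Gamma$. Put $\Gamma'=\Gamma+\R\tau$, so that
\[
\rho_j':=\rho_j(G',\Gamma')=\max\{\rho_j(G',\Gamma),\,i+1\}.
\]
We claim that for every $j$
\begin{equation}\label{eq:claim}
b_j(G')-b_j(G)\ge\rho_j'-\rho_j.
\end{equation}
If $\Gamma_j(G')\not\subseteq\Gamma$, this is \eqref{eq:rank}. Suppose that
$\Gamma_j(G')\subseteq\Gamma$, so that $\rho'_j-\rho_j=1$. By \eqref{eq:nest} we have
$\rho_{j'}(G',\Gamma)=i=\rho_{j'}$ for all $j'\ge j$, and $G'$ is an extension of type
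(b). If $G'_j=G_j$, then also $G'_{j'}=G_{j'}$ for all $j'\le j$, contradicting the
maximality of $G$. So the word spelled by the walk in (b) traces in $G'_j$ a
directed walk which has both ends in $G_j$ and uses an edge outside $G_j$. Closing
it by a path in $G_j$ gives an element of the cycle space with a positive
coefficient on that edge. Thus $b_j(G')>b_j(G)$, and \eqref{eq:claim} is proved.

For $u\notin G$, apply \eqref{eq:rec} with $\xi=\Pr(u\in G')$ and with the value of
$\Gamma'$ for which $\Phi_{\Gamma'}(u,v)$ is largest. This gives
\[
\Phi_\Gamma(u,v)\ge\mathbb E\bigl[2^s\,\mathbf 1_{u\in G'}
+\Phi_{\Gamma'}(u,v)\,\mathbf 1_{u\notin G'}\bigr].
\]
Sum over $u\notin G$. By \eqref{eq:card} and \eqref{eq:claim} we have
$\Card(G'\setminus G)\ge\sum_j(\rho_j'-\rho_j)$, so the induction hypothesis for
$G'$ and $\Gamma'$ yields
\[
\sum_{u\notin G}\Phi_\Gamma(u,v)\ge
\mathbb E\sum_{j<\ell}\bigl(2^s(\rho'_j-\rho_j)+2^{d-\rho_j'}-1\bigr).
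\]
Raising an integer $\rho\ge i$ by one lowers $2^{d-\rho}$ by at most
$2^{d-i-1}=2^s$. Hence the $j$-th term is at least $2^{d-\rho_j}-1$.
\end{proof}

\subsection{The optimal constant}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
We begin with the lower bound. If $\ell=0$, then $\F$ consists of the empty word
$\varepsilon$. By \eqref{eq:level} and Theorem~\ref{thm:bm},
$\vol E_{\varepsilon\varepsilon}(\lambda)\ge2^r\vol E_\varepsilon(\lambda)$.
Integrating and using \eqref{eq:count} gives $\mc1(\omega)\ge2^r$.

Let $\ell\ge1$. The frequencies $\mu_u$ form a circulation on $\F_{\ell-1}$. So there
are simple directed cycles $Z\subseteq\F$ and numbers $\nu_Z>0$ with
\[
\mu_u=\sum_{Z\ni u}\nu_Z,\qquad\sum_Z\nu_Z\Card Z=1.
\]
Write $\Phi_Z$ for $\Phi_\Gamma$ when $\Gamma$ is the line $\Gamma_{\ell-1}(Z)$; thus
$\Phi_Z\le2^{r-1}$. We claim that for all $u,v\in\F$
\begin{equation}\label{eq:pair}
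\int\theta_{uv}\ge2^r\sum_{Z\ni u,v}\nu_Z
+\sum_{Z\ni v,\ Z\not\ni u}\nu_Z\Phi_Z(u,v)
+\sum_{Z\ni u,\ Z\not\ni v}\nu_Z\Phi_Z(v,u).
\end{equation}
By the symmetry of \eqref{eq:level} we may assume that $\vol W_u\le\vol W_v$. Put
$K=\max_Z\Phi_Z(u,v)$. For a given $\lambda$, let $m=\vol E_u(\lambda)$ and
$m'=\vol E_v(\lambda)$. Then
\[
\vol E_{uv}(\lambda)\ge2^rm+(m'-m)K.
\]
For $m'\le m$ this follows from Theorem~\ref{thm:bm} applied to $W_v-E_u(\lambda)$,
because $m\le\vol W_v$. For $m'>m$ it follows from \eqref{eq:peel}, with $B=W_u$,
$V=W_v$ and compact sets $U\subseteq E_v(\lambda)$ of volume tending to $m'$.
Integrating over $\lambda$, we obtain
\[
\int\theta_{uv}\ge2^r\mu_u+(\mu_v-\mu_u)K
=2^r\sum_{Z\ni u,v}\nu_Z+K\sum_{Z\ni v,\ Z\not\ni u}\nu_Z
+(2^r-K)\sum_{Z\ni u,\ Z\not\ni v}\nu_Z.
\]
Since $2^r-K\ge2^{r-1}$, this proves \eqref{eq:pair}.

Now sum \eqref{eq:pair} over $u$ and $v$. With $\rho_j(Z)=\dim\Gamma_j(Z)$,
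Proposition~\ref{prop:main} and \eqref{eq:nest}--\eqref{eq:rank} give
\begin{align*}
\mc k(\omega)&\ge\sum_Z\nu_Z\sum_{v\in Z}\Bigl(2^r\Card Z+2\sum_{u\notin Z}\Phi_Z(u,v)\Bigr)\\
&\ge\sum_Z\nu_Z\Card Z\,\Bigl(2^r+\sum_{j<\ell}
\bigl(2^r(\rho_j(Z)-1)+2^{d+1-\rho_j(Z)}-2\bigr)\Bigr).
\end{align*}
The quantity $2^r(\rho-1)+2^{d+1-\rho}$ equals $2^d$ for $\rho=1,2$ and is larger
for $\rho\ge3$. Hence $\mc k(\omega)\ge2^r+\ell(2^d-2)$.

For the upper bound consider $\omega_\alpha$ with $\alpha<1/k$. Its factors of length
$k$ have at most one non-zero letter. So in a factor $w$ of length at least $\ell$,
the number of occurrences of $0^ij0^{\ell-i}$, where $j\neq0$, is $|w|_j$ minus the
number of letters $j$ among the first $i$ and the last $\ell-i$ letters. The class
of $w$ is therefore determined by $\psi(w)$ and its prefix and suffix of length
$\ell$.

The linear forms $\eta_j(z)=\alpha\sum_{a\ge j-1}z_a-\sum_{a\ge j}z_a$, $1\le j\le r$,
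vanish on the frequency vector. They give coordinates on $H$ in which $\Lambda$ has
covolume $1$. On the Parikh vector of the prefix of length $t$, the form $\eta_j$
takes the value $\alpha N_{j-1}(t)-N_j(t)\in[0,1)$, and this value is at least
$1-\alpha$ if $a_t\ge j$. Thus the Parikh vectors of the prefixes followed by a word
$u$ of length $\ell$ project into a box $B_u$. Here $B_u=[0,1]^r$ for $u=0^\ell$, and
$B_u$ is a translate of $[0,\alpha]^j\times[0,1]^{r-j}$ for each of the $\ell$ words
$u$ containing the letter $j\ge1$. It follows that $\fc k{\omega_\alpha}(n)$ is at
most the number of triples $(u,v,z)$ with $z\in\Z^A$, $h(z)=n-\ell$ and
$\pi z\in B_v-B_u$. By \eqref{eq:weyl},
\[
\mc k(\omega_\alpha)\le\sum_{u,v}\vol(B_v-B_u)
=2^r+2\ell\sum_{j=1}^r2^{r-j}+O(\alpha)=2^r+\ell(2^d-2)+O(\alpha).
\]
Letting $\alpha\to0$ completes the proof.
\end{proof}

\begin{remark}
The infimum in Theorem~\ref{thm:mean} is attained when $k=1$, by \eqref{eq:ex}, and
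when $d=2$, by Sturmian words. For $k\ge2$ and $d\ge3$ we have not determined
whether it is attained, nor the least possible value of $\sup_n\fc k\omega(n)$.
\end{remark}

\section{Minimal Abelian complexity \& convex tiles}\label{sec:ext}

In this section we identify the totally irrational words of least Abelian
complexity. Following \cite{Ra}, define the \emph{Rauzy set}
$\mathcal R(\omega)\subseteq H$ as the closure of the set of points
$y^\omega_t=\pi\psi(a_0\cdots a_{t-1})$, $t\ge0$. A \emph{convex tile} is a compact
convex subset of $H$ whose translates by $\Lambda$ cover $H$ and have disjoint
interiors.

\begin{theorem}\label{thm:ext}
For a totally irrational word $\omega$ on $d$ letters, the following are
equivalent:
\begin{enumerate}
\item[(i)] $\fc1\omega(n)\le2^{d-1}$ for all large $n$;
\item[(ii)] $\fc1\omega(n)=2^{d-1}$ for all large $n$;
\item[(iii)] $\mathcal R(\omega)$ is a convex tile.
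\end{enumerate}
\end{theorem}

\begin{remark}
Andrieu and Vivion \cite{AV26} note that they know no totally irrational ternary
word whose Abelian complexity is at most $4$ and equals $3$ infinitely often. By
Theorem~\ref{thm:ext} there is none.
\end{remark}

The proof uses two more classical facts. By a theorem of Minkowski, a convex tile
is a centrally symmetric polytope (see \cite{Gr}). By the Steinitz lemma
\cite{GS}, vectors of norm at most $1$ in $\R^r$ with sum zero can be ordered so that
all partial sums have norm at most $r$.

\begin{lemma}\label{lem:tile}
Let $W$ be a convex tile. For all large $n$, exactly $2^r$ points $z\in\Z^A$ with
$h(z)=n$ satisfy $\pi z\in W-W$, and all of them project into $\Int(W-W)$.
\end{lemma}

\begin{proof}
The polytope $W-W$ is a translate of $2W$, so it tiles $H$ under $2\Lambda$. The
integer points with $h(z)=n$ form $2^r$ cosets of $2\Lambda$. It therefore suffices to
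show that only finitely many integer points project into a given facet of $W-W$.
The differences of such points span a proper rational subspace. This subspace does
not contain $f$, so $\pi$ is injective on it. As the facet is bounded, the points
form a bounded, and hence finite, set.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ext}]
Clearly (ii) implies (i), and (iii) implies (i) by Lemma~\ref{lem:tile}. Assume (i).
We use \S\ref{sec:vol} with $\ell=0$, omit the subscripts $\varepsilon$, and put
$S=\gamma(\Z)$.

We first show that $W$ is convex. Let $M$ be the essential supremum of $\phi$. By
\eqref{eq:count}, \eqref{eq:level} and Theorem~\ref{thm:bm},
\begin{align*}
2^r\ge\int\theta\ge\int_0^M\vol(E(\lambda)-W)\,d\lambda
&\ge\int_0^M\bigl((\vol E(\lambda))^{1/r}+(\vol W)^{1/r}\bigr)^r\,d\lambda\\
&\ge2^r\int_0^M\vol E(\lambda)\,d\lambda=2^r,
\end{align*}
where $E(\lambda)=E_\varepsilon(\lambda)$. So equality holds throughout. It follows
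that $\theta\le M$ and $\phi=M\mathbf 1_W$ almost everywhere, and that $W$ agrees with
a convex body up to a null set. Since $W$ is the support of $\phi$, it is that
convex body.

Next we show that $W$ is a tile. Measure the density of a subset of $\Z^A$ by
counting its points with $0\le h<N$ and dividing by $N$, along the sequence fixed
in \S\ref{sec:vol}. Let $\sigma=z_2-z_1$ with $z_1,z_2\in S$, and consider the points
which project into the convex set $U=(W-\pi z_1)\cap(W-\pi z_2)$. Among these, the
points of $S-z_1$ and those of $S-z_2$ each have density $M\vol U$. Both sets lie in
$S-S$, whose points over $U$ have density at most $M\vol U$. Hence they differ by a
set of density zero, and so
\begin{equation}\label{eq:inv}
\{z\in S:\pi(z+\sigma)\in W,\ z+\sigma\notin S\}\ \text{ has density zero for each }\sigma\in S-S.
\end{equation}

Suppose that $y$ and $y+\zeta$ lie in $\Int W$, with $0\ne\zeta\in\Lambda$. Choose
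$\epsilon>0$ such that $W$ contains the $(2r+1)\epsilon$-neighbourhood of the segment
$[y,y+\zeta]$. As $\pi S$ is dense in the connected set $W$, any two points of $S$ are
joined by a chain in $S$ whose steps project to vectors of norm at most $\epsilon$.
Since $S-S$ contains every $\pm e_a$, we can write $\zeta=\sigma_1+\dots+\sigma_m$ with
$\sigma_i\in S-S$ and $\|\pi\sigma_i\|\le\epsilon$. By the Steinitz lemma, applied to the
vectors $\pi\sigma_i-\zeta/m$, we may assume that all partial sums project to within
$2r\epsilon$ of the segment $[0,\zeta]$. The points $z\in S$ with $\|\pi z-y\|<\epsilon$
have positive density. Applying \eqref{eq:inv} $m$ times, we find one with
$z+\zeta\in S$. This is impossible, because $h$ is injective on $S$. So the translates
of $W$ have disjoint interiors. They cover $H$, since $W+\Lambda$ is closed and
contains the dense set $\pi\Z^A$. Thus $W$ is a convex tile.

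If $z\in\Z^A$ and $\pi z\in\Int W$, then $z-\gamma(h(z))\in\Lambda$ must be zero, so
$z\in S$. By the density of $\pi\Z^A$, every integer point projecting into
$\Int(W-W)$ therefore belongs to $S-S$. So for large $n$ the $2^r$ points of
Lemma~\ref{lem:tile} are Parikh vectors of factors of $x$, and hence of $\omega$. By
(i) there are no others. This proves (ii), and shows that
$y^\omega_{t'}-y^\omega_t\in W-W$ whenever $t'-t$ is large.

Finally, choose occurrences of $x_{-m}\cdots x_m$ in $\omega$ centred at positions
$t_m\to\infty$. Along a subsequence $y^\omega_{t_m}$ tends to a point $c$, and then
$y^\omega_{t_m+i}\to c+y_i$ for every $i\in\Z$. Hence $c+W\subseteq\mathcal R(\omega)$, and
$c+W-y^\omega_t\subseteq W-W$ for every $t\ge0$. Comparing support functions in the last
inclusion gives $y_t^\omega\in c+W$. Thus $\mathcal R(\omega)=c+W$, which proves (iii).
\end{proof}

\begin{remark}
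Theorem~\ref{thm:ext} and Lemma~\ref{lem:tile} show how to obtain all extremal words
with frequency vector $f$. Take a convex tile $W$ with
$W\subseteq\bigcup_a(W-\pi e_a)$, and record the steps $\pi e_a$ of an infinite walk
which stays in $W$. Such a word codes a minimal translation of the torus
$H/\Lambda$ on a convex fundamental domain. For $d=3$ this domain is a
parallelogram or a centrally symmetric hexagon.
\end{remark}

\end{document}
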